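\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathsf M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\intercal}}
\newcommand{\iso}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\hat}{\widehat}
\allowdisplaybreaks

\title{Mediation Analysis with Mendelian Randomization\\ and More Mediators than Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mendelian randomization with summary data can separate the direct effect of an exposure from the effect transmitted by a mediator. Lyu, Wu, Ma and Wang proved joint asymptotic normality, with a consistent variance estimator, for one mediator and average instrument strength $\kappa$ bounded away from zero. We extend this conclusion to $K$ mediators, where $K$ may exceed the number $p$ of instruments. We allow overlapping samples and any $\kappa$ with $N=p\kappa^2/(1+\kappa)^2\to\infty$. When $K\to\infty$, the studentized mediation effect is asymptotically normal even if all path coefficients vanish. If the unmodelled genetic correlation between mediators has operator norm $\eps$, the direct and mediation effects are estimated at the rate
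\[
\min_{k=0,1,2,\dots}\big\{\eps^k+(1+K/N)^{k/2}N^{-1/2}\big\}.
\]
We prove that this is the minimax rate, outside the window in which both $K=N^{1+o(1)}$ and $\eps=N^{-o(1)}$. In particular, with independent pleiotropic effects, consistent estimation is possible exactly when $K=o(N^2)$.
\end{abstract}

\section{Introduction}

\subsection{Background and contribution}

Mediation analysis asks how much of the effect of an exposure passes through intermediate traits. Mendelian randomization (MR) addresses this question under unmeasured confounding by using single nucleotide polymorphisms (SNPs) as instruments. It needs only the summary statistics of genome-wide association studies (GWAS). These statistics are noisy, however, and the same statistics are used to choose the instruments.

The MAGIC estimator of \citet{lyu} corrects for both problems. Their Theorem 1 states that the three estimated path coefficients are jointly asymptotically normal after studentization. It covers one mediator and three independent GWAS, and it assumes average instrument strength $\kappa\gtrsim1$ and a nondegenerate covariance matrix. Molecular GWAS report thousands of candidate mediators. We therefore ask for which numbers of mediators this conclusion can be obtained, and at what precision.

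Methodologically, we keep the randomized, trait-specific instrument selection of MAGIC and change how the estimating equations are solved. Mediators are grouped into clusters, possibly singletons, within which their genetic effects may be strongly correlated. We invert only the within-cluster blocks. Correlation between clusters is then corrected by a fixed number of iterations, each on fresh SNPs.

Theorem \ref{thm:main} gives joint asymptotic normality and a consistent variance estimator for the direct effect, the mediation effect, and contrasts of the path coefficients. No sparsity is assumed, and $K$ may exceed $p$. Even for $K=1$, the theorem allows sample overlap, replaces $\kappa\gtrsim1$ by $\kappa\sqrt p\to\infty$, and needs no nondegeneracy assumption when $\kappa$ is bounded. For $K\to\infty$, it also covers the point where the delta method for the mediation effect fails.

Theorem \ref{thm:minimax} gives the matching lower bound. Each iteration multiplies the bias by the correlation level $\eps$ and the standard error by $\sqrt{1+K/N}$, and no estimator improves on the best such trade-off.

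\subsection{Existing literature}

\citet{carter} review mediation analysis by two-step and multivariable MR. For a single exposure, \citet{ye} remove weak instrument bias, and \citet{ma} remove the winner's curse by randomized selection and Rao--Blackwellization. \citet{liu} extend the latter construction to overlapping samples under $\kappa\sqrt p\to\infty$. Our treatment of overlap is the multivariate form of theirs. \citet{wu} allow unequal instrument strengths for a fixed number of exposures.

For estimating equations of growing dimension, \citet{lin} show that plug-in estimators can fail once the squared dimension reaches the sample size, and that the jackknife extends this range. See \citet{chang} for higher-order bias reduction. In our problem the SNPs play the role of observations, and we are especially interested in dimensions above their number.

The closest ideas for that range come from regression without measurement error. \citet{dicker} estimates explained variance when the design covariance is known. \citet{kong} treat unknown covariance by estimating polynomial approximations to its inverse. Our iteration is an expansion of this type, related to the higher-order influence functions of \citet{robins}. \citet{verzelen} prove that explained variance cannot be estimated consistently under unknown covariance when the dimension is polynomially larger than the sample size. The finite-rank prior in our lower bound is modelled on theirs. We calibrate it to obtain the rate as a function of $\eps$, with noisy and weak instruments. The subtraction in our variance estimator goes back to \citet{goodman}.

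\section{Method}

\subsection{Framework overview}

For SNP $j=1,\dots,p$, let $\beta_j=(\beta_{X_j},\beta_{M_j}\tp,\beta_{Y_j})\tp$ contain its associations with the exposure, the $K$ mediators and the outcome. Number the coordinates $0,\dots,K+1$. The structural equations are
\[
\beta_{M_j}=\tau_X\beta_{X_j}+\delta_j,\qquad
\beta_{Y_j}=\theta\beta_{X_j}+\tau_Y\tp\beta_{M_j}+\alpha_j .
\]
The $\beta_{X_j}$ are fixed, and the pleiotropic effects $\delta_j\in\R^K$ and $\alpha_j$ are random. The direct effect is $\theta$, the mediation effect is $\tau=\tau_X\tp\tau_Y$, and the total effect is $T=\theta+\tau$. Stack these as $\gamma=(\tau_X,T)\in\R^{K+1}$ and $\vartheta=(\gamma,\tau_Y)\in\R^{2K+1}$. Throughout, $C$ denotes a constant that may change from line to line.

\begin{assumption}[Summary statistics]\label{a:data}
Given the true associations, the estimates $\hat\beta_j\sim\cN(\beta_j,\Sigma_j)$ are independent. The $\Sigma_j$ are known and, after a common change of units, have eigenvalues in $[1/C,C]$.
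\end{assumption}

Write $\sigma_{jk}^2$ for the diagonal entries of $\Sigma_j$, and $\sigma_{Y_j}^2$ for the last one. Fix $\lambda,\eta>0$ and draw independent $Z_j\sim\cN(0,\eta^2\Sigma_j)$. For $k=0,\dots,K$, select
\[
\cS_k=\{j:|\hat\beta_{jk}+Z_{jk}|>\lambda\sigma_{jk}\},\qquad I_{jk}=\mathbf 1\{j\in\cS_k\}.
\]
Given $\beta_j$, the Gaussian vector $\check\beta_j=\hat\beta_j-Z_j/\eta^2$ is independent of $\hat\beta_j+Z_j$. Hence
\begin{equation}\label{eq:B}
B_j=\E\big[\check\beta_j\check\beta_j\tp-(1+\eta^{-2})\Sigma_j\mid\hat\beta_j,I_j\big]
\quad\text{satisfies}\quad \E[B_j\mid\beta_j,I_j]=\beta_j\beta_j\tp .
\end{equation}
The matrix $B_j$ is a statistic. For diagonal $\Sigma_j$, its entries are the bias-corrected products and squares of \citet{lyu}.

Let row $k$ of $A_j$ be $I_{jk}/\sigma_{Y_j}^2$ times row $k$ of $B_j$, for $k=0,\dots,K$. Separate the exposure row and column by writing
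\[
A_j=\begin{pmatrix}m_j&w_j\tp\\ g_j&F_j\end{pmatrix},\qquad
u_j=w_j-m_j\gamma,\qquad H_j=F_j-g_j\gamma\tp .
\]
From now on, expectations are conditional on $\cS_0$. Put $z_j=(I_{jk}\beta_{jk}/\sigma_{Y_j}^2)_{k=1}^K$. Under balanced pleiotropy (Assumption \ref{a:pleio}), the estimating equations are
\begin{equation}\label{eq:ee}
\E u_j=0,\qquad \E H_j=[\M_j,\ \M_j\tau_Y],\qquad\text{where }\M_j=\E[z_j\delta_j\tp].
\end{equation}

\subsection{Challenges raised by many mediators}

A direct extension of MAGIC would invert an estimate of a $(K+1)\times(K+1)$ matrix that is a sum of $p$ rank-one terms. That matrix is singular when $K\ge p$. The expected matrix $\M=\sum_j\M_j$ can nevertheless be well conditioned. It is diagonal if the coordinates of each $\delta_j$ are independent.

There is a second difficulty. When $K$ is large, the estimated vectors $\tau_X$ and $\tau_Y$ are not consistent in Euclidean norm. The inner product of their errors then matters for both the bias and the variance of the mediation effect. We remove this bias by multiplying independent estimates, and we account for the extra variance explicitly.

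\subsection{Proposed method}

Partition the mediators in advance into clusters of size at most $s$. Let $\Pi$ retain the within-cluster blocks of a $K\times K$ matrix and set the other entries to zero. Fix an order $r\ge0$ and put $n=\max(r+1,2)$. Let $\cP=\Pi$ if $r=0$, and let $\cP$ be the identity map otherwise. For a $K\times(K+1)$ matrix $[M,v]$ and $t\in\R^K$, define
\[
\cL_t([M,v])=v-\cP(M)t.
\]

Assign the SNPs independently to $4n$ folds with fixed positive probabilities, and divide each $A_j$ by the probability of its fold. Within a fold, let $\hat m,\hat w,\hat g,\hat F$ be the sums of the corresponding blocks, and set
\[
\hat\gamma=\hat w/\hat m,\qquad \hat H=[\hat\M,\hat v]=\hat F-\hat g\hat\gamma\tp .
\]
Let $\hat\Omega$ be the pseudoinverse of $\Pi\hat\M$ after singular values below a cutoff $\iota$ are discarded.

One \emph{run} computes
\begin{equation}\label{eq:iter}
t_0=0,\qquad t_i=t_{i-1}+\hat\Omega^{(i)}\cL_{t_{i-1}}(\hat H^{(i)}),\qquad i=1,\dots,n,
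\end{equation}
where the $2n$ matrices come from $2n$ different folds. The fold supplying $\hat H^{(n)}$ is called the \emph{last fold}. The run returns $\hat\vartheta=(\hat\gamma,t_n)$, with $\hat\gamma$ from the last fold. For each SNP in that fold it also returns the residual vector $\hat\phi_j$ defined by
\[
\hat\psi_j=\frac{w_j-m_j\hat\gamma}{\hat m},\qquad
\hat\Xi_j=F_j-g_j\hat\gamma\tp-\hat g\hat\psi_j\tp,\qquad
\hat\phi_j=\big(\hat\psi_j,\ \hat\Omega^{(n)}\cL_{t_{n-1}}(\hat\Xi_j)\big).
\]
A second run on the remaining folds returns $\hat\vartheta'$ and $\hat\phi_j'$.

Our targets have the form $f=c\tp\vartheta+b\tau$, with deterministic $c$ and $b$. They include $\tau$, $\theta=T-\tau$, and every contrast of $\tau_X$ and $\tau_Y$. Let $J$ be the symmetric matrix with $J(\tau_X,T,\tau_Y)=(\tau_Y,0,\tau_X)$ for all arguments. We propose
\begin{align}
\hat f&=\tfrac12c\tp(\hat\vartheta+\hat\vartheta')+\tfrac b2\,\hat\vartheta\tp J\hat\vartheta',\notag\\
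4\hat{\mathsf v}_f&=\sum_i\big\{\hat\phi_i\tp(c+bJ\hat\vartheta')\big\}^2
+\sum_j\big\{(c+bJ\hat\vartheta)\tp\hat\phi_j'\big\}^2
-b^2\sum_{i,j}\big(\hat\phi_i\tp J\hat\phi_j'\big)^2.\label{eq:var}
\end{align}
Each of the first two sums contains the variance of the product of the errors. The third sum removes the duplicate. Since $\hat{\mathsf v}_f$ is a quadratic form in $(c,b)$, polarization gives a covariance estimator $\hat{\mathsf V}$ for several targets.

\section{Theoretical investigation}

\subsection{Notations and assumptions}

All quantities except $\lambda,\eta,r$ and the fold probabilities may depend on $p$. We write $\|\cdot\|$ for Euclidean and operator norms, and $\|X\|_q=(\E\|X\|^q)^{1/q}$. The letters $x,x'$ denote deterministic unit vectors. Set
\[
N=\frac{p\kappa^2}{(1+\kappa)^2},\qquad
\rho=\sqrt{1+\frac KN},\qquad
\zeta=\sqrt{\frac{s+\log K}{N}} .
\]
Conditions that involve $\cS_0$ or the folds need only hold with probability tending to one.

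\begin{assumption}[Instrument strength and genetic correlation]\label{a:strength}
We have $N\to\infty$, $\sum_j\beta_{X_j}^2\asymp p\kappa$ and $\max_j\beta_{X_j}^2=o(p\kappa)$. The smallest singular value of $\Pi\M$ is at least $2\iota$, and $\iota\ge p\kappa/C$. For some $\eps\in[0,1]$,
\[
\textstyle\sum_j\|\M_j-\Pi\M_j\|^2\le Cp\kappa^2\eps^2 .
\]
\end{assumption}

\begin{assumption}[Balanced pleiotropy]\label{a:pleio}
The variables $\alpha_1,\dots,\alpha_p,\delta_1,\dots,\delta_p$ are independent and centered, and $|\theta|+\|\tau_X\|+\|\tau_Y\|\le C$. For all $j$ and $x$,
\[
\|\alpha_j\|_q\le C\sqrt{1+\kappa},\qquad
\|x\tp\delta_j\|_q\le C\sqrt\kappa,\qquad
\|x\tp z_j\|_q\le C(\sqrt\kappa+|\beta_{X_j}|).
\]
Here $q=8$. If $r=0$ and the cluster subvectors of each $\delta_j$ are independent, $q=4$ suffices.
\end{assumption}

Independent clusters give $\eps=0$. The bound on $z_j$ follows from the bound on $\delta_j$ when $K$ is bounded. Section \ref{s:examples} verifies it for every $K$ in a Gaussian model. That section also shows that, for $K=1$ and bounded effects, Assumptions 1--4 of \citet{lyu} imply ours. The next condition is the counterpart of their Assumption 5.

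\begin{assumption}[Nondegeneracy]\label{a:nd}
In each fold, the sum of the vectors $\big(u_j,\ \cL_t(H_j)/(1+\|t\|)\big)$ has covariance at least $C^{-1}p(1+\kappa)^2\mathsf I$. This is required for $t=\tau_Y$ if $r=0$, and for all $t$ if $r\ge1$.
\end{assumption}

\begin{lem}\label{lem:nd}
If $\kappa=O(1)$, Assumptions \ref{a:data}--\ref{a:pleio} imply Assumption \ref{a:nd}.
\end{lem}

We measure errors one direction at a time. For a random matrix $\Delta$ and a family $(\Delta_j)$, with vectors treated as one-column matrices, put
\[
\iso{\Delta}=\sup_{x,x'}\|x\tp\Delta x'\|_2,\qquad
\iso{(\Delta_j)}^2=\sup_{x,x'}\sum_j\E(x\tp\Delta_jx')^2 .
\]
Norms of estimation errors are computed conditionally on the fold assignment, and are restricted to the high-probability event specified in Section \ref{s:exp}. Define
\[
\Lambda=N^{-1/2}\diag(\mathsf I_{K+1},\ \rho^r\mathsf I_K),\qquad
\ell_j^2=\frac{1+\kappa+\beta_{X_j}^2}{p(1+\kappa)} .
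\]
Then $\sum_j\ell_j^2\le C$ and $\max_j\ell_j\to0$.

\begin{lem}\label{lem:exp}
Under Assumptions \ref{a:data}--\ref{a:pleio} and $\zeta=O(1)$, each run satisfies
\[
\hat\vartheta-\vartheta=(0,\bar e)+\Lambda R,\qquad
\|\bar e\|_2\le C(\eps^{r+1}+\zeta^n),\qquad \iso R\le C,
\]
where $\bar e\in\R^K$. If also Assumption \ref{a:nd} holds and $\eps+\zeta\to0$, there are vectors $\phi_j$, indexed by the last fold, such that
\[
\textstyle\iso{R-\sum_j\phi_j}\to0,\qquad \iso{(\Lambda^{-1}\hat\phi_j-\phi_j)}\to0 .
\]
Given the other folds of the run, the $\phi_j$ are independent and centered, $\|x\tp\phi_j\|_4\le L\ell_j$, and their sum has covariance at least $\mathsf I/L$, where $L=O_p(1)$.
\end{lem}

\subsection{Asymptotic normality and consistent variance estimator}

Split the gradient $\nabla f=c+bJ\vartheta$ into its parts $\nabla_\gamma f$ and $\nabla_Yf$. The orders of the standard error and of the bias are given by
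\[
\mathsf r_f^2=\frac{\|\nabla_\gamma f\|^2+\rho^{2r}\|\nabla_Yf\|^2}{N}+\frac{b^2\rho^{2r}K}{N^2},
\qquad
\mathsf b_f=(\eps^{r+1}+\zeta^n)\Big(\|\nabla_Yf\|+\frac{|b|}{\sqrt N}\Big).
\]

\begin{thm}\label{thm:main}
Let Assumptions \ref{a:data}--\ref{a:pleio} hold, with $\zeta=O(1)$.
\begin{enumerate}
\item[(1)] Every target satisfies $\hat f-f=O_p(\mathsf r_f+\mathsf b_f)$.
\item[(2)] Suppose that $\eps+\zeta\to0$, and that either $\kappa=O(1)$ or Assumption \ref{a:nd} holds. Let $f_1,\dots,f_d$ be a fixed number of linearly independent targets. Suppose that, uniformly over their nonzero linear combinations $f$,
\begin{equation}\label{eq:cond}
\mathsf b_f+|b|\rho^r/N=o(\mathsf r_f).
\end{equation}
Then, conditional on $\cS_0$,
\[
\hat{\mathsf V}^{-1/2}(\hat f_1-f_1,\dots,\hat f_d-f_d)\tp\ \overset{\mathrm d}{\to}\ \cN(0,\mathsf I_d).
\]
\end{enumerate}
\end{thm}

Condition \eqref{eq:cond} is automatic in the following cases.

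\begin{coro}\label{cor:main}
Let Assumptions \ref{a:data}--\ref{a:nd} hold. Consider either of two settings:
\begin{enumerate}
\item[(a)] independent clusters, with $s+\log K=o(\sqrt N)$ and $r=0$;
\item[(b)] a single cluster, with $K\le N^{1-a}$ for a fixed $a>0$, and $r\ge1/a$.
\end{enumerate}
Then the normal limit holds jointly for $\theta$ and any fixed number of linearly independent contrasts of $(\tau_X,\tau_Y)$. It holds for $\tau$ if $N(\|\tau_X\|^2+\|\tau_Y\|^2)\to\infty$. If $K\to\infty$, it holds for every fixed number of linearly independent targets, including $\tau$ at $\tau_X=\tau_Y=0$.
\end{coro}

When \eqref{eq:cond} fails, a lower limit on the standard error restores coverage.

\begin{coro}\label{cor:floor}
Let Assumptions \ref{a:data}--\ref{a:nd} hold, with $\eps+\zeta\to0$. Let $\mathsf h$ be a sequence with $\mathsf b_f+|b|\rho^r/N=o(\mathsf h)$. Then the Wald interval for $f$ with variance $\max(\hat{\mathsf v}_f,\mathsf h^2)$ has at least its nominal coverage asymptotically.
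\end{coro}

For $K=1$, Corollary \ref{cor:main}(a) gives the joint normal limit for $(\theta,\tau_Y,\tau_X)$ whenever $N\to\infty$. In the setting of \citet{lyu} with $\sigma_{j1}/\sigma_{Y_j}$ constant, each run has the same first-order expansion as MAGIC on its last fold. The two last folds together may contain any fixed fraction of the SNPs below one.

\citet{lyu} phrase their theorem conditionally on the selection events. We condition only on $\cS_0$, because a centered limit for $\hat\tau_X$ can fail given $\cS_1$ as well. Take $K=1$, $\Sigma_j=\mathsf I$, $\beta_{X_j}=\tau_X=1$ and $\delta_j=\pm1$ with equal probabilities. The error of MAGIC for $\tau_X$ is then asymptotically an average of independent, identically distributed scores. Their conditional means given $I_j$ are proportional to $I_{j0}\E[\delta_j\mid I_{j1}]$. This is not identically zero, since $\beta_{M_j}=2$ is selected more often than $\beta_{M_j}=0$. By the bivariate central limit theorem, the error stays correlated with a function of $(\cS_0,\cS_1)$.

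\subsection{Minimax optimality}

For $0\le\eps\le1/2$, let $\mathcal G$ be the following class of models. The noise has $\Sigma_j=\mathsf I$. The $\delta_j$ have a common law $\cN(0,\Sigma_\delta)$, and the $\alpha_j$ have a common centered normal law with variance at most $2\kappa$. All of them are independent, and
\[
\|\Sigma_\delta/\kappa-\mathsf I\|\le\eps,\qquad
|\theta|,\|\tau_X\|,\|\tau_Y\|\le1,\qquad
\sum_j\beta_{X_j}^2\ge\frac{p\kappa}2,\qquad
\sum_j\beta_{X_j}^4\le5p\kappa^2 .
\]
We use the convention $0^0=1$.

\begin{thm}\label{thm:minimax}
Let $N\to\infty$.
\begin{enumerate}
\item[(1)] Fix an integer $r\ge0$. No estimator of $\theta$, and no estimator of $\tau$, has error $o_p(\min\{\eps^r,\rho^{r+1}/\sqrt N\})$ uniformly over $\mathcal G$.
\item[(2)] Suppose that, for a fixed $a>0$, at least one of $\eps\le N^{-a}$, $K\ge N^{1+a}$ and $K\le N^{1-a}$ holds. Then the minimax rate in probability over $\mathcal G$, for both $\theta$ and $\tau$, is
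\[
\mathfrak R=\min_{k=0,1,2,\dots}\big\{\eps^k+\rho^k/\sqrt N\big\}.
\]
It is attained by the proposed estimator with a bounded order $r$, or by the constant zero when $\mathfrak R\asymp1$.
\end{enumerate}
\end{thm}

For $\eps=0$, the rate is $\min\{1,N^{-1/2}+\sqrt K/N\}$. For $K\ge N^{1+a}$, consistent estimation is possible if and only if $K=o(N^2)$ and $\eps\to0$.

The dependence on $\eps$ alternates between flat and rising pieces. For example, let $K=N^{6/5}$. The rate is $N^{-2/5}$ until $\eps=N^{-2/5}$, and then $\eps$ until $\eps=N^{-3/10}$. It stays at $N^{-3/10}$ until $\eps=N^{-3/20}$, then rises as $\eps^2$, and so on. For bounded $\kappa$, Theorem \ref{thm:main} gives asymptotically exact intervals for $\theta$ of optimal order inside each flat piece. On the rising pieces, Corollary \ref{cor:floor} gives valid intervals within an arbitrarily slowly growing factor of that order, provided $\eps\to0$.

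\section{Conclusion}

Joint normal inference after randomized instrument selection extends to more mediators than instruments. Its precision depends on the number of mediators and on their unmodelled genetic correlation through the rate $\mathfrak R$. We have not determined the rate when both $K=N^{1+o(1)}$ and $\eps=N^{-o(1)}$, nor the optimal constants. The procedure requires the clusters, a lower bound on instrument strength to set $\iota$, and an upper bound on $\eps$ to choose $r$. Its finite-sample performance is not studied here.

\appendix
\section{Supplementary Material: proofs}

Each SNP enters $\cS_0$ with probability bounded away from zero. By Chebyshev's inequality and Assumption \ref{a:strength}, with probability tending to one every fold contains at least $p/C$ members of $\cS_0$, and their values $\beta_{X_j}^2$ sum to at least $p\kappa/C$. In Sections \ref{s:nd}--\ref{s:main} we condition on such a set $\cS_0$ and fold assignment. The folds are then independent.

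\subsection{Proof of Lemma \ref{lem:nd}}\label{s:nd}

Fix $j\in\cS_0$ and vectors $a_0,a_1$, and let $Y=a_0\tp u_j+a_1\tp\cL_t(H_j)/(1+\|t\|)$. It suffices to prove $\Var Y\ge(\|a_0\|^2+\|a_1\|^2)/C$. By \eqref{eq:B}, $\E[Y\mid\beta_j=\beta,I_j=I]=h_I(\beta)$ for a quadratic form $h_I$. This holds for every mean vector $\beta$.

Condition on $\beta_j=\beta$. For a unit vector $v$, put $G=\exp\{v\tp\Sigma_j^{-1}(\hat\beta_j-\beta)\}$. Given $I$, shifting the mean to $\beta+v$ has likelihood ratio $G/\E[G\mid I]$. The Cauchy--Schwarz and Jensen inequalities give
\[
|h_I(\beta+v)-h_I(\beta)|\le\big\{\Var(Y\mid I)\,\E[G^2\mid I]\,\E[G^{-2}\mid I]\big\}^{1/2}.
\]
The fourth moments of $G$ and $1/G$ remain bounded given $j\in\cS_0$, since this event has probability at least $1/C$. Average over $I$, apply Cauchy--Schwarz again, and add the bounds for $v$ and $-v$. As $h_I(\beta+v)+h_I(\beta-v)-2h_I(\beta)=2h_I(v)$, we obtain $\E\Var(Y\mid I)\ge\bar h(v)^2/C$, where
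\[
\bar h(v)=\E h_I(v)=D_0v_0\,a_0\tp(v_{-0}-\gamma v_0)
+\frac{a_1\tp\cL_t\big(Dv_M(v_{-0}-\gamma v_0)\tp\big)}{1+\|t\|}.
\]
Here $v_{-0}=(v_M,v_Y)$. The scalar $D_0$ and the entries of the diagonal matrix $D$ are weighted conditional selection probabilities. They lie in $[1/C,C]$, because each coordinate of $\hat\beta_j+Z_j$ has variance bounded below given any other.

First restrict to $v_0=0$. If $r\ge1$, then $\bar h$ is a product of two linear forms with norms at least $\|a_1\|/C$ and $1/C$. If $r=0$, the coefficient of $v_Yv_M$ is $Da_1/(1+\|\tau_Y\|)$. In both cases $\sup_v|\bar h(v)|\ge\|a_1\|/C$.

On the whole unit sphere, the first summand of $\bar h$ has supremum norm at least $\|a_0\|/C$, and the second has supremum norm at most $C\|a_1\|$. Together these bounds give $\sup_v|\bar h(v)|\ge(\|a_0\|+\|a_1\|)/C$. The law of total variance finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:exp}}\label{s:exp}

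Divide $A_j$, $\M_j$ and $\iota$ by $p\kappa$. This does not change the estimator. We use three elementary facts.

First, if $\Delta$ has $O(K)$ rows, summing over coordinates gives $\|\Delta x\|_2\le C\sqrt K\iso\Delta$. For square $\Delta$, splitting $x$ and $x'$ into clusters gives
\begin{equation}\label{eq:rules}
\iso{\Pi\Delta}\le\iso\Delta,\qquad
\|\Pi(\Delta)x\|_2+\|\Pi(\Delta)\tp x\|_2\le2\sqrt s\,\iso\Delta .
\end{equation}
The first inequality also holds with fourth moments. Bounds for a single matrix extend to families, by applying them to $\sum_j\pm\Delta_j$ with independent random signs.

Second, a fixed vector in such a bound may be replaced by an independent random vector, with its $L^2$ norm in place of its length.

Third, let $\phi_j$ be independent centered vectors of dimension $O(K)$ with $\|x\tp\phi_j\|_4\le C\ell_j$. Let $W=\sum_j\phi_j$ have covariance $S$. For a symmetric $Q$ of bounded norm,
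\begin{equation}\label{eq:quad}
\Var(W\tp QW)\le C\sum_j\E\|\phi_j\|^4+2\tr(QSQS)\le C\big(K^2\max_j\ell_j^2+K\big).
\end{equation}

\paragraph{Step 1: one fold.}
Given $(\beta_j,I_j)$, the vector $\check\beta_j-\beta_j$ is Gaussian with bounded covariance. Conditional Jensen in \eqref{eq:B} and Assumption \ref{a:pleio} therefore give
\begin{equation}\label{eq:mom}
\|x\tp u_j\|_4+\|x\tp H_jx'\|_{q/2}\le\frac{C\ell_j}{\sqrt N},\qquad
\|m_j\|_4+\|x\tp g_j\|_4\le C\,\frac{1+\kappa+\beta_{X_j}^2}{p\kappa}.
\end{equation}
The squares of the last bounds sum to $o(1)$.

Put $m=\E\hat m$ and $g=\E\hat g$, and let $\bar\M$ be the weighted sum of the $\M_j$ in the fold. Our assumptions give $m\asymp1$, $\|g\|+\|\M\|+\|\bar\M\|\le C$, $\|\bar\M-\Pi\bar\M\|\le C\eps$ and $\sum_j\|\M_j\|^2\le C/N$.

The matrix Khintchine inequality \citep[Theorem 4.1.1]{tropp} implies $\E\|\sum_j\pm M_j\|\le\{2\log(2K)\sum_j\|M_j\|^2\}^{1/2}$ for fixed $K\times K$ matrices $M_j$. By symmetrization over the fold assignment, $\|\Pi(\bar\M-\M)\|=O_p(\zeta)$. After excluding assignments of arbitrarily small probability, we may assume that this norm is at most $C\zeta$.

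Choose $\varpi\to0$ slowly enough that $|\hat m-m|^2+\sum_jm_j^2\le\varpi^2$ in every fold with probability tending to one. This is the event to which error norms are restricted. Its indicator factors over folds, so the independence arguments below remain valid.

Define $\psi_j=u_j/m$ and $\Xi_j=H_j-g\psi_j\tp$. The following identities are exact:
\begin{align*}
\hat\gamma-\gamma&=(m/\hat m)\textstyle\sum_j\psi_j,\qquad
\hat\psi_j=(m/\hat m)\psi_j-(m_j/\hat m)(\hat\gamma-\gamma),\\
\hat H-\textstyle\sum_j\Xi_j&=-(\hat g-g)(\hat\gamma-\gamma)\tp-g\big(\hat\gamma-\gamma-\textstyle\sum_j\psi_j\big)\tp,\\
\hat\Xi_j-\Xi_j&=-g_j(\hat\gamma-\gamma)\tp-(\hat g-g)\hat\psi_j\tp-g(\hat\psi_j-\psi_j)\tp .
\end{align*}
Independent centered variables satisfy $\|\sum_jX_j\|_4^2\le C\sum_j\|X_j\|_4^2$. With \eqref{eq:mom} and Cauchy--Schwarz, this shows that
\begin{equation}\label{eq:rem}
\textstyle\iso{\hat\gamma-\gamma-\sum_j\psi_j}+\iso{(\hat\psi_j-\psi_j)}
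+\iso{\hat H-\sum_j\Xi_j}+\iso{(\hat\Xi_j-\Xi_j)}=o(N^{-1/2}).
\end{equation}
By \eqref{eq:ee}, the error $\Delta=\hat H-[\bar\M,\bar\M\tau_Y]$ then satisfies $\iso\Delta\le CN^{-1/2}$. Likewise $\iso{\hat\gamma-\gamma}\le CN^{-1/2}$.

\paragraph{Step 2: the approximate inverse.}
Write $\Omega=(\Pi\M)^{-1}$ and $E=\Pi(\hat\M-\M)$. Step 1 and \eqref{eq:rules} give $\|Ex\|_2+\|E\tp x\|_2\le C\zeta$. Let $Q$ and $Q'$ project onto the discarded right and left singular vectors of $\Pi\hat\M$. Since $x=(\Pi\hat\M-E)\tp\Omega\tp x$,
\[
\|Qx\|\le\iota\|Q'\Omega\tp x\|+\|E\tp\Omega\tp x\|.
\]
As $\iota\|\Omega\|\le1/2$, we get $\sup_x\|Qx\|_2\le\frac12\sup_x\|Q'x\|_2+C\zeta$. The same holds with $Q$ and $Q'$ exchanged, so both suprema are at most $C\zeta$. The identities $\hat\Omega-\Omega=-\hat\Omega E\Omega-Q\Omega=-\Omega E\hat\Omega-\Omega Q'$ and the bound $\|\hat\Omega\|\le C$ now yield
\begin{equation}\label{eq:omega}
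\|(\hat\Omega-\Omega)x\|_2+\|(\hat\Omega-\Omega)\tp x\|_2\le C\zeta .
\end{equation}

\paragraph{Step 3: the iteration.}
Put $G_i=\mathsf I-\hat\Omega^{(i)}\cP(\bar\M^{(i)})$. By \eqref{eq:omega},
\[
\|G_ix\|_2+\|G_i\tp x\|_2\le C(\zeta+\eps\mathbf 1\{r\ge1\}).
\]
Equation \eqref{eq:iter} gives $t_i-\tau_Y=\bar e_i+e_i$, where $\bar e_0=-\tau_Y$, $e_0=0$ and
\[
\bar e_i=G_i\bar e_{i-1}+\hat\Omega^{(i)}(\bar\M^{(i)}-\cP\bar\M^{(i)})\tau_Y,\qquad
e_i=G_ie_{i-1}+\hat\Omega^{(i)}\cL_{t_{i-1}}(\Delta^{(i)}).
\]
The matrix $\hat\Omega^{(i)}$, the error $\Delta^{(i)}$ and the preceding iterates are mutually independent.

If $r\ge1$, then $\|\bar e_i\|_2\le C(\eps+\zeta)^i$. Moreover,
\[
\iso{e_i}\le C(\eps+\zeta)\iso{e_{i-1}}+CN^{-1/2}(1+\|t_{i-1}\|_2),\qquad
\|t_i\|_2\le C+\sqrt K\iso{e_i}.
\]
Induction gives $\iso{e_i}\le CN^{-1/2}\rho^{i-1}$ and $\|t_i\|_2\le C\rho^i$.

If $r=0$, then $\|\bar e_1\|_2\le C(\eps+\zeta)$, $\iso{e_1}\le CN^{-1/2}$ and $\|\bar e_2\|_2\le C(\eps+\zeta^2)$. For a square matrix $E$ independent of the first step, \eqref{eq:rules} gives
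\begin{equation}\label{eq:mask}
\iso{\Pi(E)(t_1-\tau_Y)}\le\iso E\big(\|\bar e_1\|_2+2\sqrt s\iso{e_1}\big)\le C(\eps+\zeta)\iso E .
\end{equation}
Thus $\iso{e_2}\le CN^{-1/2}$. This proves the first assertion for every $r$, with $\bar e=\bar e_n$.

\paragraph{Step 4: linearization.}
Now let $\eps+\zeta\to0$. Put $t_*=t_{n-1}$ if $r\ge1$ and $t_*=\tau_Y$ if $r=0$. In the last fold define
\[
\xi_j=\Omega\,\cL_{t_*}(\Xi_j-\E\Xi_j),\qquad \phi_j=\Lambda^{-1}(\psi_j,\xi_j).
\]
We pass from $e_n$ to $\sum_j\xi_j$ by dropping $G_ne_{n-1}$ and then applying \eqref{eq:rem}, \eqref{eq:omega} and, if $r=0$, \eqref{eq:mask}. Each change has norm $\iso\cdot=o(N^{-1/2}\rho^r)$.

The same three bounds compare $\hat\phi_j$ with $\Lambda\phi_j$, apart from the term $\hat\Omega^{(n)}\cL_{t_{n-1}}(\E\Xi_j)$. Up to the fold weight,
\[
\cL_{t_{n-1}}(\E\Xi_j)=(\M_j-\cP\M_j)\tau_Y-\cP(\M_j)(t_{n-1}-\tau_Y).
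\]
This family has norm at most $C\eps p^{-1/2}+CN^{-1/2}\iso{t_{n-1}-\tau_Y}=o(N^{-1/2}\rho^r)$. Both approximations follow.

\paragraph{Step 5: moments and covariance.}
Given the other folds, we claim that $\|x\tp\xi_j\|_4\le C\ell_jN^{-1/2}(1+\|t_*\|)$. For $q=8$ this follows from \eqref{eq:mom}.

For $q=4$, expand the product in \eqref{eq:B} before taking its conditional expectation. Terms containing a Gaussian noise factor need only fourth moments of the pleiotropy. The remaining part of $\cL_{\tau_Y}(H_j)$ is a multiple of $z_j\alpha_j+\{z_j\delta_j\tp-\Pi(z_j\delta_j\tp)\}\tau_Y$. Let $P$ retain each cluster independently with probability $1/2$. The matrix in braces equals $4\E_P[Pz_j\delta_j\tp(\mathsf I-P)]$. For fixed $P$, the factors $Pz_j$ and $(\mathsf I-P)\delta_j$ are independent, and so are $z_j$ and $\alpha_j$. The claim follows.

The vector $(\psi_j,\xi_j/(1+\|t_*\|))$ is the image of the centered vector in Assumption \ref{a:nd} under a block triangular map. This map and its inverse have bounded norm. The sum of these vectors therefore has covariance at least $\mathsf I/(CN)$.

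It remains to show that $1+\|t_*\|\asymp_p\rho^r$. Step 3 gives the upper bound. The lower bound is trivial if $r=0$ or $K=O(N)$, so by passing to subsequences assume $r\ge1$ and $K/N\to\infty$. Step 4 applies at each iteration $i$ and gives $\|t_i-\sum_j\xi_j^{(i)}\|=o_p(\rho^i)$. By \eqref{eq:quad} and the covariance bound,
\[
\textstyle\|\sum_j\xi_j^{(i)}\|^2\ge K(1+\|t_{i-1}\|)^2/(CN)-o_p(\rho^{2i}).
\]
Induction on $i$ completes the proof. \qed

\subsection{Proofs of Theorem \ref{thm:main} and its corollaries}\label{s:main}

We have the exact expansion
\[
2(\hat f-f)=(\nabla f)\tp(\hat\vartheta+\hat\vartheta'-2\vartheta)+b(\hat\vartheta-\vartheta)\tp J(\hat\vartheta'-\vartheta).
\]
Insert Lemma \ref{lem:exp}. The two bias vectors have only $\tau_Y$ components, so their product under $J$ is zero. By independence of the runs, the other terms containing them are $O_p(\mathsf b_f)$.

Note that $\Lambda J\Lambda=\rho^rJ/N$. Put $a=\Lambda\nabla f/\mathsf r_f$ and $\mu=b\rho^r/(N\mathsf r_f)$, so that $\|a\|^2+K\mu^2=1$. Then
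\begin{equation}\label{eq:expand}
2(\hat f-f)/\mathsf r_f=a\tp(R+R')+\mu R\tp JR'+O_p(\mathsf b_f/\mathsf r_f).
\end{equation}
Since $\|R\tp JR'\|_2\le C\sqrt K\iso R\iso{R'}$, part (1) follows.

For part (2), condition \eqref{eq:cond} says that $\mathsf b_f/\mathsf r_f\to0$ and $\mu\to0$. By the bound just used, we may replace $R,R'$ in \eqref{eq:expand} by $W=\sum_i\phi_i$ and $W'=\sum_j\phi_j'$. Condition on all but the two last folds, and let $S,S'$ be the covariances of $W,W'$. The leading term is
\[
a\tp W+(a+\mu JW)\tp W'.
\]
Put $\omega=\mu^2\tr(JSJS')$. By \eqref{eq:quad}, the variance of the second summand given $W$ is
\begin{equation}\label{eq:cv}
(a+\mu JW)\tp S'(a+\mu JW)=a\tp S'a+\omega+o_p(1).
\end{equation}
Indeed, the cross term is $O_p(|\mu|)$, and the quadratic term has variance $O_p(\max_j\ell_j^2+\mu^2)$.

Apply Lyapunov's theorem first to the second summand given $W$, and then to $a\tp W$. The conditional characteristic function of the leading term differs by $o_p(1)$ from that of $\cN(0,v)$, where
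\[
v=a\tp(S+S')a+\omega\asymp_p1 .
\]

We next show that $4\hat{\mathsf v}_f/\mathsf r_f^2=v+o_p(1)$. Lemma \ref{lem:exp} gives
\[
\big\|\Lambda(c+bJ\hat\vartheta)/\mathsf r_f-(a+\mu JW)\big\|=o_p(1).
\]
Both vectors are independent of the second run. Divided by $\mathsf r_f^2$, the second sum in \eqref{eq:var} is therefore $\sum_j\{(a+\mu JW)\tp\phi_j'\}^2+o_p(1)$. Given $W$, this last sum has mean \eqref{eq:cv} and variance $O_p(\max_j\ell_j^2)$. Symmetrically, the first sum contributes $a\tp Sa+\omega+o_p(1)$.

For independent families of vectors of dimension $2K+1$,
\[
\textstyle\E\sum_{i,j}(U_i\tp JV_j)^2\le(2K+1)\iso{(U_i)}^2\iso{(V_j)}^2 .
\]
Hence the third sum contributes $\mu^2\sum_{i,j}(\phi_i\tp J\phi_j')^2+o_p(1)$. The displayed term has mean $\omega$. Its summands are independent unless they share an index, and $\E(\phi_i\tp J\phi_j')^4\le O_p(1)K^2\ell_i^4\ell_j^4$. Its variance is thus $O_p(\max_j\ell_j^2)$. The three contributions combine to $v+o_p(1)$.

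For several targets, choose a basis of their span that is orthonormal for the quadratic form $\mathsf r_f^2$. In this basis the conditional covariance $\mathsf V$ of the leading terms has eigenvalues of order one. The Cram\'er--Wold device and polarization give a conditional standard normal limit after standardization by $\mathsf V$, and also $\mathsf V^{-1/2}\hat{\mathsf V}\mathsf V^{-1/2}\to\mathsf I$ in probability. Both statements are invariant under a change of basis. Finally, $\hat{\mathsf V}^{-1/2}\mathsf V^{1/2}$ has singular values tending to one. By operator monotonicity of the square root, its eigenvalues also tend to one. It therefore tends to $\mathsf I$, which proves part (2). \qed

\medskip
In both settings of Corollary \ref{cor:main}, $\eps=0$ and $\zeta^n=o(N^{-1/2})$. Hence $\mathsf b_f=o(\mathsf r_f)$ uniformly over all targets. If $K\to\infty$, then $|\mu|\le K^{-1/2}\to0$. For a combination of $\theta$ and contrasts of $(\tau_X,\tau_Y)$, the $T$ coordinate of $\nabla f$ is $-b$, so $|\mu|\le CN^{-1/2}$. For $f=\tau$, we have $\mathsf r_f^2\ge(\|\tau_X\|^2+\|\tau_Y\|^2)/N$. This verifies \eqref{eq:cond} in each case.

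For Corollary \ref{cor:floor}, every subsequence has a further subsequence on which either \eqref{eq:cond} holds or $\mathsf r_f+\mathsf b_f=o(\mathsf h)$. Apply part (2) in the first case and part (1) in the second. \qed

\subsection{Verification of the assumptions}\label{s:examples}

Let $\Sigma_j$ be diagonal, and let $\pi_{jk}(b)$ be the probability that $I_{jk}=1$ given $\beta_{jk}=b$. This function is even and increases with $|b|$. Thus $\Phi_{jk}(b)=b\pi_{jk}(b)/\sigma_{Y_j}^2$ is odd, and $1/C\le\Phi_{jk}'\le C$. Also $\E[z_{jk}\mid\delta_j]=\Phi_{jk}(\beta_{jk})$.

\emph{The setting of \citet{lyu}.} Their threshold is fixed, so both selected sets have size of order $p$. Any fixed nonnegative sum over SNPs retains a fixed fraction of its value on $\cS_0$ with probability bounded below. Their Assumptions 2 and 4 therefore give our conditions on $\beta_{X_j}$. Their Assumption 3 gives ours with $q=4$. Finally,
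\[
\textstyle\M=\sum_j\operatorname{Cov}\{\Phi_{j1}(\tau_X\beta_{X_j}+\delta_j),\delta_j\}\ge C^{-1}\sum_j\Var\delta_j\gtrsim p\kappa,
\]
where the last step uses their Assumption 2 and Markov's inequality.

\emph{The class $\mathcal G$.} Gaussian integration by parts gives $\M_j=\diag_k\{\E\Phi_{jk}'(\beta_{jk})\}\Sigma_\delta$. This verifies Assumption \ref{a:strength} for singleton clusters. It also verifies it for a single cluster, with correlation level zero.

By oddness, $\|\E z_j\|\le C|\beta_{X_j}|\|\tau_X\|$. The conditional mean $\E[x\tp z_j\mid\delta_j]$ is $C$-Lipschitz in $\delta_j$, so its fluctuation is $O(\sqrt\kappa)$ in $L^8$. Given $\delta_j$, the coordinates $z_{jk}$ are independent and bounded by $|\beta_{jk}|$. The remaining fluctuation is thus at most $C(\sum_kx_k^2\|\beta_{jk}\|_8^2)^{1/2}$. This verifies Assumption \ref{a:pleio}.

\subsection{Proof of Theorem \ref{thm:minimax}}

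Write $\Delta=\min\{\eps^r,\rho^{r+1}/\sqrt N\}$ and $\varsigma=\kappa/(1+\kappa)$, so that $N=p\varsigma^2$. Divide the data by $\sqrt{1+\kappa}$, making the noise covariance $(1-\varsigma)\mathsf I$. Our priors draw the $\beta_{X_j}$ independently from a centered normal law with variance within ten percent of $\varsigma$. The conditions of $\mathcal G$ on these effects then hold with probability tending to one. It suffices to argue along subsequences.

Suppose first that $\Delta=O(N^{-1/2})$. Give $\beta_{X_j}$, $\delta_j$ and $\alpha_j$ covariance $\varsigma\mathsf I$. Take a unit vector $\tau_X$, put $\tau_Y=\pm cN^{-1/2}\tau_X$, and set $\theta=-\tau$. The two observed covariance matrices are well conditioned and differ by $O(c/\sqrt p)$ in Frobenius norm. Their Kullback--Leibler divergence over $p$ SNPs is $O(c^2)$, and the two-point method proves part (1).

We may now assume $K/N\to\infty$ and $\Delta\ge N^{-1/2}$. In particular, $K^{-1/2}=o(\Delta)$.

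\paragraph{Step 1: two priors.}
Choose $c_1>0$ small depending on $r$, and then $c_2>0$ small depending on $(r,c_1)$. Define
\begin{gather*}
a_0=c_1\varsigma,\quad e_0=-c_1^2\varsigma,\qquad
a_i=c_1\varsigma\eps,\quad e_i=ic_1^2\varsigma\eps\quad(1\le i\le r),\\
D=c_2\varsigma^{r+2}\Delta,\qquad
d_i=\frac{D}{\prod_{l\ne i}(e_i-e_l)},\qquad
b_i=\frac{d_i}{(1-e_i)a_i}\quad(0\le i\le r).
\end{gather*}
Since $\Delta\le\eps^r$, the choice of $c_2$ ensures $\|b\|\le c_1\varsigma$. For any function $\varphi$, the sum $\sum_id_i\varphi(e_i)$ is $D$ times its divided difference at $e_0,\dots,e_r$.

Let $\mathcal E=\diag(e_i)$. For $U=(U_0,\dots,U_r)\in\R^{K\times(r+1)}$, put $\Theta=\mathsf I+U\mathcal EU\tp$. Draw $U$ from the density proportional to
\begin{equation}\label{eq:prior}
\mathbf 1\{\|U\|\le2\}\,(\det\Theta)^{-p/2}\exp\Big(-\frac12\sum_iP_i\|U_i\|^2\Big),
\qquad P_i=(1-e_i)(K-pe_i).
\end{equation}
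Given $U$, let the observed mediator matrix $\mathbf W$ have $p$ independent $\cN(0,\Theta^{-1})$ rows. Let the observed exposure and outcome vectors be
\[
\mathbf x=\mathbf WUa+\xi,\qquad \mathbf y=\pm(\mathbf WUb+\xi').
\]
The pairs $(\xi_j,\xi_j')$ are normal with unit variances and correlation $-a\tp b$, and are independent of each other and of $(U,\mathbf W)$. The sign defines the two priors.

For small $c_1$, the covariance of a row is within $\varsigma/10$ of $\mathsf I$. Subtracting the noise covariance leaves a signal covariance within $\varsigma/10$ of $\varsigma\mathsf I$. Successive Gaussian regressions then give the structural equations, with independent pleiotropy and coefficients of norm below one.

To check $\Sigma_\delta$, put $v=Ua$. If $\Theta=\mathsf I-vv\tp/\varsigma$, the Sherman--Morrison formula gives
\[
\Sigma_\delta=\Theta^{-1}-(1-\varsigma)\mathsf I-\frac{\Theta^{-1}vv\tp\Theta^{-1}}{\varsigma+v\tp\Theta^{-1}v}=\varsigma\mathsf I .
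\]
Our $\Theta$ differs from that matrix by at most $Cc_1^2\varsigma\eps$, so $\|\Sigma_\delta-\varsigma\mathsf I\|\le\varsigma\eps$. Both priors thus concentrate on $\mathcal G$.

\paragraph{Step 2: the targets are separated.}
On the convex set $0\prec\Gamma\preceq4\mathsf I$, the matrix $\Gamma=U\tp U$ has log density
\[
\frac{K-r-2}2\log\det\Gamma-\frac12\sum_iP_i\Gamma_{ii}-\frac p2\log\det(\mathsf I+\mathcal E\Gamma)+\text{constant}.
\]
The Hessian of the third term is $O(p\varsigma^2)=o(K)$, so this function is $(K/C)$-strongly concave. Its gradient at $\Gamma_0=\diag\{1/(1-e_i)\}$ is bounded. Hence $\Gamma=\Gamma_0+O_p(K^{-1/2})$.

The covariance of $\beta_{X_j}$ and $\beta_{Y_j}$ given $\beta_{M_j}$ is the Schur complement
\[
-a\tp b-(1-\varsigma)\,a\tp\Gamma\{\varsigma\mathsf I-(1-\varsigma)\mathcal E\Gamma\}^{-1}b .
\]
It is $C\varsigma$-Lipschitz in $\Gamma$. At $\Gamma_0$ it equals
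\[
-\sum_i\frac{d_i}{\varsigma-e_i}=-\frac{D}{\prod_i(\varsigma-e_i)} .
\]
Dividing by $\Var(\beta_{X_j}\mid\beta_{M_j})\asymp\varsigma$ gives $\theta$. With probability tending to one, we therefore have $\theta\le-c_2\Delta/C$ under one prior and $\theta\ge c_2\Delta/C$ under the other.

The unconditional covariance is $-a\tp b+a\tp\Gamma(\mathsf I+\mathcal E\Gamma)^{-1}b$, which vanishes at $\Gamma_0$. Thus $T=O_p(K^{-1/2})$, and $\tau=T-\theta$ is separated by the same order.

\paragraph{Step 3: the data distributions are close.}
The law of $\mathbf W$ is the same under both priors. Write $\mathbf W=\mathbf Z\Theta^{-1/2}$, with $\mathbf Z$ standard Gaussian. The nonzero singular values of $\mathbf Z$ lie in $[\,|\sqrt p-\sqrt K|-t,\ \sqrt p+\sqrt K+t\,]$ with probability at least $1-2e^{-t^2/2}$ \citep[Theorem II.13]{ds}. Since $\Theta^{-1}-\mathsf I$ has bounded rank and norm $O(\varsigma)$,
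\[
\|\mathbf W\mathbf W\tp-\mathbf Z\mathbf Z\tp\|=O_p(p\varsigma)=o_p(\sqrt{pK}).
\]
Put $\chi=p/K$. With probability tending to one, each of the $\min(p,K)$ nonzero eigenvalues of $\mathbf W\mathbf W\tp$ can be written as $K(1+\chi+\omega)$ with $|\omega|\le4\sqrt\chi$.

The determinant in \eqref{eq:prior} cancels the one in the likelihood of $\mathbf W$. Given $\mathbf W$, the law of $U$ is thus that of independent vectors $U_i\sim\cN(0,(P_i\mathsf I+e_i\mathbf W\tp\mathbf W)^{-1})$, conditioned on $\|U\|\le2$. These precision matrices have eigenvalues $K(1+e_i\omega+e_i^2\chi)$ and, if $K>p$, also $P_i$. All of them exceed $K/2$, because $\varsigma^2\chi=N/K\to0$. The conditioning event therefore has probability tending to one, and dropping it costs $o(1)$ in total variation.

After this change, express $(\mathbf x,\mathbf y)$ in an eigenbasis of $\mathbf W\mathbf W\tp$. The coordinate pairs are independent centered Gaussians. Their variances are at least one and do not depend on the sign. For a nonzero eigenvalue, their covariance is $\pm h(\omega)$, where
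\[
h(\omega)=\sum_ia_ib_i\Big(\frac{1+\chi+\omega}{1+e_i\omega+e_i^2\chi}-1\Big)
=\sum_id_i\,\frac{\omega+\chi(1+e_i)}{1+e_i\omega+e_i^2\chi}.
\]
As a function of $e_i$, the last fraction is holomorphic and bounded by $C(\sqrt\chi+\chi)$ on the disc of radius $1/(8\sqrt\chi)$. Eventually all nodes lie within half this radius. Cauchy's formula for divided differences gives
\[
|h(\omega)|\le CD\chi^{r/2}(\sqrt\chi+\chi).
\]
Zero eigenvalues occur only if $\chi>1$. Their covariance has absolute value $|a\tp b|=D/\prod_i(1-e_i)\le CD$. The squared covariances over all $p$ pairs therefore sum to at most
\[
CpD^2\chi^{r+1}=Cc_2^2N\Delta^2(N/K)^{r+1}\le Cc_2^2 .
\]
Two centered bivariate normal laws with equal variances and correlations $\pm\varrho$ have Kullback--Leibler divergence $2\varrho^2/(1-\varrho^2)$. By Pinsker's inequality, the two mixtures are within $Cc_2+o(1)<1/2$ in total variation. With Step 2, this proves part (1).

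\paragraph{Step 4: the minimax rate.}
If $K\le N^{1-a}$, taking $k=\lceil\log N\rceil$ shows that $\mathfrak R\asymp N^{-1/2}$. Part (1) with $r=0$ gives the lower bound. Theorem \ref{thm:main}(1), with a single cluster and $r\ge1/a$, gives the upper bound.

In the other two cases, $\eps/\rho\le N^{-a/2}$. The least integer $k\ge0$ with $\eps^k\le\rho^{k+1}/\sqrt N$ is then bounded, and we may assume that it is constant. Part (1) with $r=k$ gives the lower bound $\eps^k$. If $k\ge1$, part (1) with $r=k-1$ also gives $\rho^k/\sqrt N$. Thus the minimax rate is at least of order $\eps^k+\rho^k/\sqrt N$. By the choice of $k$ and the monotonicity of the two summands, this is of order $\mathfrak R$.

If $k=0$, the constant estimator attains this order. If $k\ge1$, then $K<N^2$, so singleton clusters give $\zeta^2=o(N^{-1/2})$. Theorem \ref{thm:main}(1) with $r=k-1$ then gives the matching upper bound along every sequence in $\mathcal G$. \qed

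\begin{thebibliography}{99}\small
\bibitem[Carter et al.(2021)]{carter} Carter, A. R., Sanderson, E., Hammerton, G., et al. (2021). Mendelian randomisation for mediation analysis: current methods and challenges for implementation. \emph{European Journal of Epidemiology} 36, 465--478.
\bibitem[Chang and Kuchibhotla(2026)]{chang} Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.
\bibitem[Davidson and Szarek(2001)]{ds} Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces} I, 317--366.
\bibitem[Dicker(2014)]{dicker} Dicker, L. H. (2014). Variance estimation in high-dimensional linear models. \emph{Biometrika} 101, 269--284.
\bibitem[Goodman(1960)]{goodman} Goodman, L. A. (1960). On the exact variance of products. \emph{Journal of the American Statistical Association} 55, 708--713.
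\bibitem[Kong and Valiant(2018)]{kong} Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. \emph{Advances in Neural Information Processing Systems} 31.
\bibitem[Lin et al.(2024)]{lin} Lin, L., Su, F., Mou, W., Ding, P. and Wainwright, M. J. (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909.
\bibitem[Liu et al.(2026)]{liu} Liu, X., Su, Y., Zeng, C., Ma, Y., Xu, S., Yin, P. and Wang, P. (2026). Simultaneously accounting for the winner's curse and sample structure in Mendelian randomization: bivariate rerandomized inverse variance weighted estimator. arXiv:2603.06078.
\bibitem[Lyu et al.(2023)]{lyu} Lyu, R. Q., Wu, C., Ma, X. and Wang, J. (2023). Mediation analysis with Mendelian randomization and efficient multiple GWAS integration. arXiv:2312.10563.
\bibitem[Ma et al.(2023)]{ma} Ma, X., Wang, J. and Wu, C. (2023). Breaking the winner's curse in Mendelian randomization: rerandomized inverse variance weighted estimator. \emph{Annals of Statistics} 51, 211--232.
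\bibitem[Robins et al.(2008)]{robins} Robins, J., Li, L., Tchetgen Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2, 335--421.
\bibitem[Tropp(2015)]{tropp} Tropp, J. A. (2015). An introduction to matrix concentration inequalities. \emph{Foundations and Trends in Machine Learning} 8, 1--230.
\bibitem[Verzelen and Gassiat(2018)]{verzelen} Verzelen, N. and Gassiat, E. (2018). Adaptive estimation of high-dimensional signal-to-noise ratios. \emph{Bernoulli} 24, 3683--3710.
\bibitem[Wu et al.(2024)]{wu} Wu, Y., Kang, H. and Ye, T. (2024). A more robust approach to multivariable Mendelian randomization. arXiv:2402.00307.
\bibitem[Ye et al.(2021)]{ye} Ye, T., Shao, J. and Kang, H. (2021). Debiased inverse-variance weighted estimator in two-sample summary-data Mendelian randomization. \emph{Annals of Statistics} 49, 2079--2100.
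\end{thebibliography}
\end{document}
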